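\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\class}[1]{\mathscr{#1}}
\newcommand{\C}{\mathrm{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{On Counting Logics and Right Profiles:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Dvo\v{r}\'ak characterizes equivalence in the $k$-variable
counting logic~$\C^k$ by the numbers of homomorphisms \emph{from} the graphs
in a suitable class. Atserias, Kolaitis, and Wu proved that numbers of
homomorphisms \emph{into} the graphs in a class characterize no equivalence
relation lying between $\C^1$-equivalence and $\C^k$-equivalence. Their proof
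rests on the algebraic theory of constraint satisfaction. We give a short
proof that relies on no earlier theorem. For each even~$k$, the two
Cai-F\"urer-Immerman graphs over the $k$-dimensional cube are
$\C^k$-equivalent, and a sum-of-squares argument shows that the untwisted one
has more homomorphisms than the twisted one into every graph that contains a
triangle. The same pairs of graphs also show exactly which targets have a
homomorphism count that is invariant under some $\C^k$-equivalence.
\end{abstract}

\section{Introduction}

A graph $G$ is determined up to isomorphism by its \emph{left profile}, which
lists the number of homomorphisms from each graph to $G$ \cite{Lov67}. It is
also determined by its \emph{right profile}, which lists the number of
homomorphisms from $G$ to each graph \cite{CV93}. Keeping only the entries
indexed by some class of graphs yields a relaxation of isomorphism. On the
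left, many familiar relaxations arise in this way, among them fractional
isomorphism, cospectrality, and equivalence in the counting logics $\C^k$
\cite{Dvo10,DGR18}.

Atserias, Kolaitis, and Wu \cite{AKW21} discovered that none of these arises
on the right. By their main theorem, no restriction of the right profile
captures an equivalence relation that lies between $\C^1$-equivalence and
$\C^k$-equivalence. We know of no proof other than theirs, which goes through
a definable version of the Hell-Ne\v{s}et\v{r}il dichotomy \cite{HN90}: if $F$
is not bipartite, then the \emph{existence} of a homomorphism to $F$ is not
invariant under any $\C^k$-equivalence. That statement is assembled from three
substantial results. They are Bulatov's algebraic form of the dichotomy
\cite{Bul05}, the Datalog reductions between constraint satisfaction problems
of Atserias, Bulatov, and Dawar \cite{ABD09}, and Dawar's theorem on the
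undefinability of $3$-colorability \cite{Daw98}. The last of these is itself
an adaptation of the construction of Cai, F\"urer, and Immerman (CFI)
\cite{CFI92}.

In this paper, we dispense with all three results by working with the
\emph{number} of homomorphisms. We take the untwisted and the twisted CFI
graph over the $k$-dimensional cube. They are $\C^k$-equivalent because every
vertex of the cube has $k$ neighbors. Up to a positive factor, the difference
between their homomorphism counts into $F$ is a sum of products in which one
and the same function is placed at each vertex of the cube. Folding the cube
in half repeatedly shows that such a sum is positive unless the function is
identically zero. It remains to evaluate the function at one point. Besides
being self-contained, the argument provides a single explicit pair of graphs
for each $k$ that works for all relevant targets $F$ at once.

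Several of the ingredients are borrowed. The graphs are a standard variant of
those in \cite{CFI92}, and their equivalence is an easy case of the usual
argument that moves the twist away from the pebbles \cite{CFI92,DR07}. The
comparison of $K_3$ with $K_4$ in the final step comes from \cite{AKW21}. The
closest precedent for our strategy is the work of Dawar and Wilsenach
\cite{DW20}, who separate a pair of CFI-like graphs by their numbers of
perfect matchings. For homomorphisms \emph{into} CFI graphs, an inequality
between the untwisted and the twisted count was proved by Roberson
\cite{Rob22}, using linear algebra over the two-element field. Finally, the
folding is an instance of reflection positivity \cite{FLS07,Sze07}. It is
familiar from the theory of graph norms \cite{Hat10,CL17}, and sums of this
kind over cubes have been used to measure quantum entanglement \cite{GJK24}.
Our contribution is the observation that this positivity applies to the
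difference of the right-homomorphism counts of two CFI graphs.

\section{Preliminaries and Notation} \label{sec:prelims}

Graphs are finite and undirected, and they have no loops or multiple edges,
except in Section~\ref{sec:weights}. The set of neighbors of a vertex $a$ is
$N(a)$. The clique and the cycle on $n$ vertices are $K_n$ and $C_n$. A
\emph{homomorphism} from $G$ to $F$ is a map $V(G)\to V(F)$ that sends edges
to edges, and $\hom(G,F)$ is the number of such maps. For a class $\class{F}$
of graphs, the \emph{right profile of $G$ restricted to $\class{F}$} is
\[
\hom(G,\class{F}) = (\hom(G,F) \mid F\in\class{F}).
\]

The formulas of the logic $\C^k$ use a fixed set of $k$ variables. They are
built from equality and adjacency atoms by Boolean connectives and by the
quantifiers $\exists^{\geq n}y$, read ``there are at least $n$ vertices $y$''.
We write $G\equiv^k_\C H$ if no $\C^k$-sentence distinguishes $G$ from $H$. An
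equivalence relation is \emph{finer} than another if it is contained in it,
and the latter is then \emph{coarser}; equality is allowed.

The \emph{cube} $Q_k$ has vertex set $\{0,1\}^k$. Two vertices are joined by
an edge of \emph{direction} $i$ if they differ in coordinate $i$ only. The
edge of direction $i$ at a vertex $u$ is denoted by $e_i(u)$. Given a
labelling $c:E(Q_k)\to P$ of the edges by elements of a set $P$, we write
\[
c_u = \bigl(c(e_1(u)),\ldots,c(e_k(u))\bigr)\in P^k
\]
for the tuple of labels around $u$. A bit string is \emph{even} or \emph{odd}
according to its number of ones.

\section{Counting Logics vs.\ Right Profiles} \label{sec:main}

Our goal is the following result, which is Theorem~10 in \cite{AKW21}.

\begin{theorem}[\cite{AKW21}] \label{thm:main}
Let $\equiv$ be an equivalence relation on graphs that is finer than
$\equiv^1_\C$ and, for some $k\geq2$, coarser than $\equiv^k_\C$. Then no
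class $\class{F}$ of graphs satisfies
\[
G\equiv H \iff \hom(G,\class{F})=\hom(H,\class{F})
\qquad\text{for all graphs $G$ and $H$.}
\]
\end{theorem}

We derive it from a statement about individual targets.

\begin{theorem} \label{thm:pair}
For every even $k\geq2$, there are graphs $G_k$ and $H_k$ with
$G_k\equiv^k_\C H_k$ such that
\[
\hom(G_k,F)>\hom(H_k,F)
\]
for every graph $F$ having vertices $a,b$ with $N(a)\cap N(b)\neq\emptyset$
and $N(a)\neq N(b)$.
\end{theorem}

We first define the graphs, then prove two lemmas, and then prove the two
theorems.

\subsection{The Graphs}

\begin{definition}
Fix $k\geq2$. For each $T\subseteq V(Q_k)$, the graph $X_T$ has the following
vertices:
\begin{itemize}\itemsep=0pt
\item \emph{over} each edge $e$ of $Q_k$, the two vertices $(e,0)$ and
$(e,1)$;
\item \emph{over} each vertex $u$ of $Q_k$, the vertices $(u,x)$, where $x$
ranges over the odd strings in $\{0,1\}^k$ if $u\in T$, and over the even ones
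if $u\notin T$.
\end{itemize}
Each $(u,x)$ is adjacent to $(e_1(u),x_1),\ldots,(e_k(u),x_k)$, and there are
no other edges. We abbreviate $X_{\{s\}}$ to $X_s$, and we set
$G_k=X_\emptyset$ and $H_k=X_{0\cdots0}$.
\end{definition}

Let $e$ be an edge of direction $i$ with endpoints $s$ and $t$. The
\emph{flip} $\sigma_e$ exchanges $(e,0)$ with $(e,1)$, complements the bit
$x_i$ in every vertex $(s,x)$ and $(t,x)$, and fixes all other vertices. It is
an isomorphism from $X_T$ to $X_{T\triangle\{s,t\}}$, where $\triangle$ is
symmetric difference. By composing flips along a path, we get
$X_T\cong X_{T\triangle\{s,t\}}$ for any two distinct vertices $s$ and $t$.
Hence
\begin{equation} \label{eq:parity}
X_T\cong G_k \text{ if $|T|$ is even}, \qquad
X_T\cong H_k \text{ if $|T|$ is odd}.
\end{equation}

\begin{lemma} \label{lem:equiv}
For every $k\geq2$, we have $G_k\equiv^k_\C H_k$.
\end{lemma}

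\begin{proof}
For each $s\in V(Q_k)$, the graphs $X_\emptyset$ and $X_s$ become identical
when the vertices over $s$ are deleted. We show by induction on the
$\C^k$-formula $\psi$ that, for every $s$ and every assignment $\alpha$ of the
free variables of $\psi$ to vertices of $X_\emptyset$ that are not over $s$,
\[
X_\emptyset\models\psi[\alpha] \iff X_s\models\psi[\alpha].
\]
For sentences, this gives the lemma. Atoms and Boolean connectives are
immediate.

Let $\psi=\exists^{\geq n}y\,\theta$. Since $\psi$ has at most $k-1$ free
variables and $s$ has $k$ neighbors, there is an edge $e$ from $s$ to a
neighbor $t$ such that no value of $\alpha$ is over $e$ or over $t$. Consider
a value $w\in V(X_\emptyset)$ for $y$. If $w$ is not over $s$, then the
induction hypothesis for $s$ gives
\[
X_\emptyset\models\theta[\alpha,w] \iff X_s\models\theta[\alpha,w].
\]
If $w$ is over $s$, we use the induction hypothesis for $t$, followed by the
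isomorphism $\sigma_e:X_t\to X_s$, which fixes every value of $\alpha$:
\[
X_\emptyset\models\theta[\alpha,w] \iff X_t\models\theta[\alpha,w]
\iff X_s\models\theta[\alpha,\sigma_e(w)].
\]
As $\sigma_e$ maps the vertices of $X_\emptyset$ over $s$ bijectively to those
of $X_s$ over $s$, the two graphs have equally many witnesses for $y$.
\end{proof}

\subsection{Sums of Products over the Cube}

\begin{lemma} \label{lem:cube}
Let $k\geq1$, let $P$ be a finite set, and let $d:P^k\to\mathbb{R}$ be a
function that is not identically zero. Then
\[
Z_k(d) := \sum_{c:E(Q_k)\to P}\ \prod_{u\in V(Q_k)} d(c_u) \;>\; 0 .
\]
\end{lemma}

\begin{proof}
We use induction on $k$, for all $P$ simultaneously. The cube $Q_1$ is a
single edge, so $Z_1(d)=\sum_{p\in P}d(p)^2>0$. For $k\geq2$, identify
$(P\times P)^{k-1}$ with $P^{k-1}\times P^{k-1}$, and define a function $d'$
on this set by
\[
d'(z,z')=\sum_{p\in P}d(z,p)\,d(z',p).
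\]
It is not identically zero, since $d'(z,z)=\sum_p d(z,p)^2$ is positive for
some $z$. Now, $Q_k$ consists of two copies of $Q_{k-1}$, with an edge of
direction $k$ joining the two copies of each vertex. Fix labellings $c$ and
$c'$ of the two copies, and sum first over the labels of the joining edges.
This gives
\[
Z_k(d)=\sum_{c,c':E(Q_{k-1})\to P}\ \prod_{u\in V(Q_{k-1})}\
\sum_{p\in P}d(c_u,p)\,d(c'_u,p) = Z_{k-1}(d'),
\]
because a pair $(c,c')$ is a labelling of $E(Q_{k-1})$ by $P\times P$. By the
induction hypothesis, $Z_{k-1}(d')>0$.
\end{proof}

\subsection{Homomorphism Counts}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
In view of Lemma~\ref{lem:equiv}, only the inequality remains to be shown. Let
$P=V(F)\times V(F)$. For $z=((z_1^0,z_1^1),\ldots,(z_k^0,z_k^1))\in P^k$, put
\[
g_0(z)=\prod_{x\text{ even}}\bigl|N(z_1^{x_1})\cap\cdots\cap N(z_k^{x_k})\bigr|,
\qquad
g_1(z)=\prod_{x\text{ odd}}\bigl|N(z_1^{x_1})\cap\cdots\cap N(z_k^{x_k})\bigr|,
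\]
where $x$ ranges over $\{0,1\}^k$. To specify a homomorphism from $X_T$ to
$F$, first choose the images of $(e,0)$ and $(e,1)$ for all $e$; this is a
labelling $c:E(Q_k)\to P$. Each remaining vertex $(u,x)$ may then be sent,
independently of the others, to any common neighbor of the images of its $k$
neighbors. Therefore
\begin{equation} \label{eq:count}
\hom(X_T,F)=\sum_{c:E(Q_k)\to P}\ \prod_{u\notin T}g_0(c_u)\prod_{u\in T}g_1(c_u).
\end{equation}
Multiplying out $\prod_u(g_0(c_u)-g_1(c_u))$ and applying \eqref{eq:count} and
\eqref{eq:parity}, we obtain
\[
Z_k(g_0-g_1)=\sum_{T\subseteq V(Q_k)}(-1)^{|T|}\hom(X_T,F)
=2^{2^k-1}\bigl(\hom(G_k,F)-\hom(H_k,F)\bigr).
\]
By Lemma~\ref{lem:cube}, it suffices to find one $z$ with $g_0(z)\neq g_1(z)$.

Take $z=((a,b),\ldots,(a,b))$, and let $m=|N(a)\cap N(b)|>0$. The strings
$0\cdots0$ and $1\cdots1$ contribute the factors $|N(a)|$ and $|N(b)|$, and
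both strings are even because $k$ is even. Every other string contributes $m$.
Since $N(a)\neq N(b)$, we have $|N(a)|\,|N(b)|>m^2$, and so
\[
g_0(z)=|N(a)|\,|N(b)|\,m^{2^{k-1}-2}>m^{2^{k-1}}=g_1(z). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $k$ preserves the hypothesis, so let $k$ be even. Suppose that
$\class{F}$ is a class with the stated property. The sentence
$\exists^{\geq4}y\,(y=y)$ shows that $K_3\not\equiv^1_\C K_4$, whence
$K_3\not\equiv K_4$. Thus $\hom(K_3,F)\neq\hom(K_4,F)$ for some
$F\in\class{F}$. One of these two numbers is non-zero, so $F$ contains a
triangle. Two vertices $a,b$ of this triangle have a common neighbor, and
$b\in N(a)\setminus N(b)$. By Theorem~\ref{thm:pair}, we have
$G_k\equiv^k_\C H_k$, and hence $G_k\equiv H_k$, although
$\hom(G_k,F)\neq\hom(H_k,F)$. This is a contradiction.
\end{proof}

\begin{example}
The graph $G_2$ consists of two disjoint copies of $C_8$, and $H_2$ is
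$C_{16}$. For $F=K_3$, the inequality of Theorem~\ref{thm:pair} reads
$(2^8+2)^2>2^{16}+2$.
\end{example}

As explained in \cite{AKW21}, Theorem~\ref{thm:main} applies to $\equiv^k_\C$
itself, to fractional isomorphism, which coincides with $\equiv^2_\C$, and to
cospectrality, which lies between $\equiv^1_\C$ and $\equiv^3_\C$.

\section{Extensions and Discussion} \label{sec:extensions}

The proof of Theorem~\ref{thm:main} is now complete. This section records two
byproducts of the argument.

\subsection{Extension to a Dichotomy}

Theorem~\ref{thm:pair} also covers many bipartite targets, such as the path on
four vertices. In fact, its hypothesis on $F$ cannot be weakened when
$k\geq4$.

\begin{proposition} \label{prop:dichotomy}
The following conditions on a graph $F$ are equivalent.
\begin{enumerate}\itemsep=0pt
\item[(1)] The function $\hom(\cdot,F)$ is invariant under $\equiv^k_\C$ for
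some $k$.
\item[(2)] Every component of $F$ is a single vertex or a complete bipartite
graph.
\item[(3)] The function $\hom(\cdot,F)$ is invariant under $\equiv^3_\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). By Theorem~\ref{thm:pair}, any two vertices of $F$ with a common
neighbor have the same neighborhood. Let $(a,b)$ be an edge. Then $N(a)$ and
$N(b)$ are different, and hence disjoint. Every vertex in $N(a)$ has
neighborhood $N(b)$, and every vertex in $N(b)$ has neighborhood $N(a)$. So
the component of this edge is complete bipartite, which proves (2).

Assume (2), and let $K_{p_1,q_1},\ldots,K_{p_r,q_r}$ be the components of $F$
that have an edge. The number $\hom(G,F)$ is a product over the components of
$G$. A single vertex contributes $|V(F)|$, a non-bipartite component
contributes $0$, and a bipartite component with sides of sizes $m,n\geq1$
contributes $\sum_j(p_j^mq_j^n+p_j^nq_j^m)$. For each $\ell$, three variables
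suffice to say that two vertices are joined by a walk of length $\ell$. On
graphs of a given order, finite disjunctions of these formulas define
reachability by an even walk and by an odd walk. Hence the
$\equiv^3_\C$-class of $G$, which determines its order, also determines
whether $G$ is bipartite. If it is, the class further determines, for all
$m\geq1$ and $n\geq0$, how many vertices lie in components with sides of sizes
$m$ and $n$. Dividing by $m+n$ gives the number of such components. This
proves (3), and (3) trivially implies (1).
\end{proof}

Condition (2) is also the dividing line, for loopless targets, in the theorem
of Dyer and Greenhill \cite{DG00}: computing $\hom(\cdot,F)$ takes polynomial
time when (2) holds, and it is $\#$P-complete otherwise.

\subsection{Extension to Loops and Vertex Weights} \label{sec:weights}

Now allow $F$ to have loops and a positive real weight $\lambda(v)$ at each
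vertex $v$. A homomorphism $h$ from $G$ to $F$ is counted with weight
$\prod_{u\in V(G)}\lambda(h(u))$.

\begin{proposition}
Theorem~\ref{thm:pair} holds for such targets $F$, with the same graphs $G_k$
and $H_k$.
\end{proposition}

\begin{proof}
In the definitions of $g_0$ and $g_1$, replace the size of each set by its
total weight, and multiply both functions by the positive factor
$\prod_{i=1}^k\sqrt{\lambda(z_i^0)\lambda(z_i^1)}$. Since every edge of $Q_k$
has two endpoints, \eqref{eq:count} remains true. The rest of the proof goes
through with total weights in place of sizes, and it never uses the absence of
loops.
\end{proof}

For instance, let $F$ be an edge $(a,b)$ with a loop at $b$, where $a$ has
weight $\xi>0$ and $b$ has weight~$1$. Then $\hom(G,F)$ is the independence
polynomial of $G$ evaluated at $\xi$. Thus the independence polynomial of
$G_k$ exceeds that of $H_k$ at every positive real. Likewise, taking $F=K_q$
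shows that the chromatic polynomial of $G_k$ exceeds that of $H_k$ at every
integer $q\geq3$.

\section{Concluding Remarks}

We have shown that the main theorem of \cite{AKW21} can be proved without the
theory of constraint satisfaction. The definable Hell-Ne\v{s}et\v{r}il
dichotomy used there is bypassed here, not reproved: the graphs $G_k$ and
$H_k$ are bipartite, so both have a homomorphism to every graph with an edge.

Our graphs have $2^{2k-1}+k2^k$ vertices, and one may ask whether a pair with
$O(k)$ vertices can satisfy Theorem~\ref{thm:pair}. A broader question, raised
in \cite{AKW21} and recently recorded as still open in \cite{DMR26}, is to
characterize the equivalence relations that restrictions of the right profile
do capture.

\end{document}
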